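\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\crit}{\rho_c}
\newcommand{\Left}{\texttt{Left}}
\newcommand{\Right}{\texttt{Right}}
\newcommand{\Sleep}{\texttt{Sleep}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[A short proof of the local density theorem]{A short proof of the local density theorem for activated random walk on $\Z$}
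\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start activated random walk on $\Z$ with $n$ particles at the origin. Hoffman, Richey, and Son proved that a site within distance $(1-\eps)n/2$ of the origin ends up occupied with probability tending to the critical density. We give a short proof. Beyond the abelian property, it quotes only the exponential concentration of the stationary density on an interval. We also derive the upper tail of that bound from the law of large numbers in about a page, so that the theorem no longer depends on layer percolation.
\end{abstract}

\maketitle

\section{Introduction}

A pile of sand that is fed slowly settles at a slope where one more grain may do nothing or may start a large avalanche. Nobody adjusts the slope to this value. Bak, Tang, and Wiesenfeld \cite{BTW} called such behavior \emph{self-organized criticality} and proposed it as a common explanation for many power laws seen in nature.

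\emph{Activated random walk} (ARW) is one of the few models of this behavior for which theorems can be proved. Its particles are active or sleeping. An active particle jumps to a uniformly chosen neighbor at rate $1$ and, when alone at its site, falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle lands on it and wakes it. We work on $\Z$ with $\lambda$ fixed, and we need two versions of the model.

\medskip
\noindent\textbf{Point-source model.}
Put $n$ active particles at the origin and wait until all of them sleep. Call the final configuration $\eta_n$, and let $p_n(x)$ be the probability that it has a sleeping particle at $x$.

\medskip
\noindent\textbf{Driven-dissipative model.}
Put one active particle at each site of an interval of $m$ sites, and delete particles that leave the interval. Let $S_m$ be the number of particles remaining when all of them sleep. Levine and Liang \cite{LL} showed that the final configuration has the stationary law of the Markov chain that repeatedly adds a particle to the interval and stabilizes.

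\medskip
Hoffman, Johnson, and Junge \cite{HJJ} proved that $S_m/m$ converges to the critical density $\crit$ of ARW on $\Z$, and that $\crit$ is also the overall density of $\eta_n$ in the limit. Their proof goes through an auxiliary process called layer percolation. Forien \cite{For} later gave an elementary proof, with weaker tail bounds.

Levine and Silvestri \cite{LS} conjectured that $\eta_n$ converges locally to a shift-invariant law of density $\crit$. Hoffman, Richey, and Son \cite{HRS} proved the following two parts of this conjecture.

\begin{theorem}[{\cite[Theorem 1.1]{HRS}}]\label{thm:main}
Let $\eps>0$, and let $i(n)$ be integers with $|i(n)|\le\frac12(1-\eps)n$. Then
\[
p_n(i(n))\longrightarrow\crit\qquad\text{as }n\to\infty.
\]
\end{theorem}

\begin{prop}[{\cite[Proposition 1.2]{HRS}}]\label{prop:shift}
Every subsequential local limit of the laws of $\eta_n$ is shift invariant.
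\end{prop}

The purpose of this paper is to prove them more simply.

\subsection{Outline and Overview}
We keep the plan of \cite{HRS}. First spread the particles out by internal diffusion limited aggregation (IDLA). Then show that (1) $p_n$ varies slowly, and (2) the average of $p_n$ over a short block is close to $\crit$.

For (1), the proof in \cite{HRS} combines the exact law of the IDLA cluster in terms of Eulerian numbers \cite{Mit}, the log-concavity of those numbers, and a Berry--Esseen theorem for descents of permutations \cite{Ozd}. Section~\ref{sec:idla} replaces all three with one observation: the cluster is so nearly centered that its last $n^{1/3}$ particles choose their sides by essentially fair coin tosses. This gives the rate $n^{-1/6}$ in place of their $n^{-1/2}$, but any negative power of $n$ suffices. The one-line second moment bound behind it also replaces their large deviation estimate for the cluster.

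For (2), Section~\ref{sec:block} takes a union bound over the numbers of particles entering the block. This argument is due to Johnson, Junge, and Meisel \cite{JJM} and is also the one used in \cite{HRS}. We shorten what it rests on. A brief induction replaces the calculation with addition operators in \cite{HRS}, and Markov's inequality replaces the odometer estimate adapted there from \cite{BHS}. Section~\ref{sec:complete} finishes the proof.

Like \cite{HRS}, these sections use the exponential concentration of $S_m$ (Theorem~\ref{thm:conc}). To our knowledge, its upper tail has so far been proved only by layer percolation, and Forien \cite[Section 2.5]{For} asked for a simple proof. Section~\ref{sec:tail} gives one. With it, Theorem~\ref{thm:main} rests only on Forien's elementary theorem. A reader who is content to quote Theorem~\ref{thm:conc} can skip that section.

\section{ARW Setup}\label{sec:setup}

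We use the site-wise construction, for which \cite{Rol} is the standard reference. We write $\ii{u,v}=[u,v]\cap\Z$.

\medskip
\noindent\textbf{Configurations and topplings.}
A configuration $\sigma$ gives each site a value in $\{0,\s,1,2,\dots\}$. An integer counts active particles, and $\s$ stands for one sleeping particle. Added particles wake a sleeper, so $\s+k=1+k$ for $k\ge1$. The total number of particles $|\sigma|$ is always finite. We write $\delta_x$ for one active particle at $x$, and $\one_I=\sum_{x\in I}\delta_x$.

Each site carries an infinite stack of instructions, all independent. An instruction is \Sleep\ with probability $q=\lambda/(1+\lambda)$, and is otherwise \Left\ or \Right\ with equal probability. To \emph{topple} a site is to execute its first unused instruction. A \Left\ or \Right\ makes one particle jump. A \Sleep\ turns $1$ into $\s$ and does nothing to two or more particles. A toppling is \emph{legal} if the site holds an active particle, and a configuration is \emph{stable} if no site does.

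\begin{lemma}[Abelian property {\cite[Section 2]{Rol}}]\label{lem:abelian}
Let $V$ be $\Z$ or a finite interval, and delete particles that leave $V$. Almost surely, every legal sequence of topplings from a finite configuration $\sigma$ on $V$ extends to a finite legal sequence ending in a stable configuration. All such stabilizing sequences use the same instructions and end in the same configuration, denoted $\Stab_V(\sigma)$.
\end{lemma}

In this notation $\eta_n=\Stab_\Z(n\delta_0)$, and $S_m$ has the law of $|\Stab_I(\one_I)|$ when $|I|=m$.

\medskip
\noindent\textbf{Procedures.}
A \emph{procedure} is a rule that chooses the next legal toppling, or stops, on the basis of the instructions already used. We rely on two standard consequences of independence. First, when a procedure stops, the unused instructions form \emph{fresh} stacks: they have the original law and are independent of the past. Second, if we label the particles and choose which one is to move before reading each instruction, then the particles trace initial segments of independent simple random walks.

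\subsection{ARW on an interval}
It does not matter when particles are added. This is a familiar form of the abelian property; compare \cite[Lemma 4.1]{HRS} and \cite[Lemma 3.1]{JJM}.

\begin{lemma}\label{lem:late}
Starting from $\sigma$ on a finite interval $I$, perform legal topplings in $I$, interspersed with additions of active particles. If the result is stable, then it equals $\Stab_I(\sigma+\nu)$, where $\nu$ consists of all the added particles.
\end{lemma}

\begin{proof}
Perform the same topplings on $\sigma+\nu$. By induction, this second system always equals the first plus the particles yet to be added. Indeed, additions and jumps clearly preserve this relation. So does a \Sleep: if it turns $1$ into $\s$ in the first system at a site where $k\ge1$ additions are pending, then the second system stays at $1+k=\s+k$. Hence the topplings are legal in the second system, and the two systems agree at the end.
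\end{proof}

\begin{lemma}[\cite{LL}]\label{lem:full}
If $I$ is an interval of $m$ sites and $\nu$ is a fixed configuration of active particles on $I$, then $|\Stab_I(\one_I+\nu)|$ has the law of $S_m$.
\end{lemma}

\begin{proof}
Walk the particles of $\nu$ out of $I$ one at a time. A walker is never alone, so nobody falls asleep. What remains is $\one_I$ with fresh stacks.
\end{proof}

The next theorem is our only input about $\crit$. We return to it in Section~\ref{sec:tail}.

\begin{theorem}[{\cite[Propositions 8.5 and 8.6]{HJJ}}]\label{thm:conc}
For every $\delta>0$ there are $c,C>0$, depending only on $\delta$ and $\lambda$, such that for all $m\ge1$,
\[
\bP\bigl(|S_m/m-\crit|>\delta\bigr)\le Ce^{-cm}.
\]
\end{theorem}

\subsection{The IDLA procedure}\label{sec:flatten}
Start from $n\delta_0$ and leave one particle at the origin. Move the others one at a time, each until it first lands on an empty site. Again no walker is toppled while alone, so nobody falls asleep. The first $t$ particles occupy an interval $\cC_t\ni0$ of $t$ sites, the \emph{IDLA cluster}. The procedure stops at $\one_{\cC_n}$, and stabilizing this configuration with the fresh stacks gives $\eta_n$.

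\section{Shifting a one-dimensional IDLA cluster}\label{sec:idla}

Let $X_t$ be the sum of the two endpoints of $\cC_t$, so that $X_1=0$ and
\begin{equation}\label{eq:cluster}
\cC_t=\{x\in\Z:|2x-X_t|\le t-1\}.
\end{equation}
The next particle extends the cluster on the right or on the left. By gambler's ruin,
\begin{equation}\label{eq:step}
\bP(X_{t+1}=X_t\pm1\mid X_1,\dots,X_t)=\frac12\mp\frac{X_t}{2(t+1)}.
\end{equation}
This is the classical urn description of IDLA on $\Z$; see \cite{LBG}. The drift points toward $0$, so $\bE[X_{t+1}^2\mid X_t]\le X_t^2+1$, and therefore
\begin{equation}\label{eq:moment}
\bE X_t^2\le t.
\end{equation}

Let $\theta$ shift a configuration one site to the right, and let $\TV$ denote the total variation distance between the laws of two random objects.

\begin{lemma}\label{lem:flat}
We have $\TV(\eta_n,\theta\eta_n)=O(n^{-1/6})$. In particular,
\[
\sup_{x\in\Z}|p_n(x+1)-p_n(x)|=O(n^{-1/6}).
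\]
\end{lemma}

\begin{proof}
Adding $2$ to $X_n$ shifts $\cC_n$ by one site, and so shifts the conditional law of $\eta_n$ by one site. It is therefore enough to bound $\TV(X_n,X_n+2)$.

Generate the chain \eqref{eq:step} from independent uniform variables $U_t$ on $[0,1]$, stepping up when $U_t\le\frac12-\frac{X_t}{2(t+1)}$. Let $\xi_t=1$ if $U_t\le\frac12$, and $\xi_t=-1$ otherwise. By \eqref{eq:moment},
\[
\bP(X_{t+1}-X_t\ne\xi_t)=\frac{\bE|X_t|}{2(t+1)}\le\frac1{2\sqrt t}.
\]
For $1\le k<n$, it follows that $X_n$ equals
\[
Y=X_{n-k}+\xi_{n-k}+\dots+\xi_{n-1}
\]
except with probability at most $k/(2\sqrt{n-k})$. The $k$ signs are fair, independent, and independent of $X_{n-k}$. Hence $\TV(Y,Y+2)\le\TV(B,B+1)$, where $B\sim\Bin(k,\frac12)$. The last distance telescopes to the largest binomial weight, $2^{-k}\binom{k}{\lfloor k/2\rfloor}\le k^{-1/2}$. Thus
\[
\TV(X_n,X_n+2)\le\frac{k}{\sqrt{n-k}}+\frac1{\sqrt k},
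\]
and we take $k=\lfloor n^{1/3}\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
By Lemma~\ref{lem:flat}, $\bP(\eta_n\in E)-\bP(\theta\eta_n\in E)\to0$ for every cylinder event $E$. Pass to the limit along the subsequence.
\end{proof}

\section{Block averages}\label{sec:block}

We first need a polynomial bound, however crude, on the total number $J$ of jumps made in stabilizing $n\delta_0$. The first paragraph of the proof is the weak stabilization argument of Stauffer and Taggi \cite{ST}.

\begin{lemma}\label{lem:jumps}
We have $\bP(J\ge n^6)\le 2/(qn)$.
\end{lemma}

\begin{proof}
Fix a site $x$, and topple for as long as possible without toppling a lone particle at $x$. If $x$ is then empty, the configuration is stable and $x$ was never visited. Otherwise the only active particle is a lone one at $x$, and with probability $q$ it falls asleep at once. So $p_n(x)\ge q\,\bP(x\text{ is visited})$.

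Since $\sum_xp_n(x)=n$, the expected number of visited sites is at most $n/q$. These sites form an interval containing $0$, so some particle reaches $\pm n^2$ with probability at most $1/(qn)$. If none does, then $J$ is at most the sum of the hitting times of $\{\pm n^2\}$ by the $n$ walks that the particles follow. This sum has mean $n^5$, so it is at least $n^6$ with probability at most $1/n$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $I=\ii{u,v}$ have $m$ sites, and let $D$ be the number of particles of $\eta_n$ in $I$. Run a procedure from $n\delta_0$, and let $F$ be the event that it stops in a configuration equal to $\one_I$ on $I$. Then, with $\delta,c,C$ as in Theorem~\ref{thm:conc},
\[
\bP\bigl(|D/m-\crit|>\delta\bigr)\le\bP(F^c)+\frac2{qn}+Cn^{12}e^{-cm}.
\]
\end{lemma}

\begin{proof}
Using the fresh stacks left by the procedure, define
\[
D_{a,b}=|\Stab_I(\one_I+a\delta_u+b\delta_v)|,\qquad a,b\ge0.
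\]
By Lemma~\ref{lem:full}, each $D_{a,b}$ has the law of $S_m$. Now finish the stabilization on $\Z$. Seen from $I$, this consists of legal topplings interspersed with at most $J$ additions at $u$ and $v$. On $F\cap\{J<n^6\}$, Lemma~\ref{lem:late} therefore gives $D=D_{a,b}$ for some $0\le a,b<n^6$. Apply Theorem~\ref{thm:conc} to each of these $n^{12}$ pairs, and Lemma~\ref{lem:jumps} to $J$.
\end{proof}

\section{Completing the Proof}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $i=i(n)$, $m=\lceil n^{1/7}\rceil$ and $I=\ii{i,i+m-1}$. Apply Lemma~\ref{lem:block} to the IDLA procedure, for which $F=\{I\subseteq\cC_n\}$. By \eqref{eq:cluster} and \eqref{eq:moment}, for large $n$,
\[
\bP(F^c)\le\bP(|X_n|>\eps n-2m)\le\frac{n}{(\eps n-2m)^2}\longrightarrow0.
\]
Hence $D/m\to\crit$ in probability. Since $0\le D/m\le1$, also $\bE D/m\to\crit$. Finally, Lemma~\ref{lem:flat} gives
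\[
\frac{\bE D}{m}=\frac1m\sum_{x\in I}p_n(x)=p_n(i)+O(mn^{-1/6})=p_n(i)+o(1).\qedhere
\]
\end{proof}

\begin{remark}
One more citation widens the window to $|i(n)|\le(1-\eps)n/(2\crit)$. By \cite[Proposition 8.8]{HJJ}, all sites with $|x|\le(1-\eps/2)n/(2\crit)$ are visited, except with probability at most $C'e^{-c'n}$, where $c',C'>0$ depend on $\eps$ and $\lambda$. In place of IDLA, topple for as long as possible without toppling a lone particle in $I$. On $F^c$ some site of $I$ is still unvisited, and with conditional probability at least $q^m$ all remaining active particles fall asleep at once. So $\bP(F^c)\le q^{-m}C'e^{-c'n}\to0$, and the rest of the proof is unchanged.
\end{remark}

\section{Concentration without layer percolation}\label{sec:tail}

We now deduce Theorem~\ref{thm:conc} from the following result, which Forien obtained by a direct superadditivity argument.

\begin{theorem}[{\cite[Theorem 2]{For}}]\label{thm:lln}
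We have $S_m/m\to\crit$ in probability. Moreover, for each $\rho<\crit$ there is $c>0$ such that $\bP(S_m\le\rho m)\le e^{-cm}$ for all $m\ge1$.
\end{theorem}

Only the upper tail is missing. Like Forien, we cut the interval at one site, but we prove an inequality in the opposite direction. The idea is that $h^2$ particles added at the end of an interval raise its population by only $O(h)$. A union bound like that of Lemma~\ref{lem:block} therefore needs only one term for every $h^2$ additions. For an integer $h\ge1$, put $Z(m)=\bE e^{S_m/h}$.

\begin{lemma}\label{lem:submult}
If $l,r\ge1$ and $m=l+r+1\ge h$, then
\[
Z(m)\le300\,(m/h)^2\,Z(l)Z(r).
\]
\end{lemma}

\begin{proof}
Realize $S_m$ as $|\Stab_V(\one_V)|$ with $V=\ii{-l,r}$, and let $T$ be the number of jumps made from $0$. Using the same stacks, define an auxiliary process on the two halves $\ii{-l,-1}$ and $\ii{1,r}$, in which particles reaching $0$ are also deleted. Start with one active particle per site and stabilize. Then, for each successive jump instruction in the stack at $0$, add a particle at $-1$ or $1$ as it directs and stabilize again. Let $N_k$ be the number of particles left after $k$ additions. Lemma~\ref{lem:late}, applied to each half, gives
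\[
S_m\le1+N_T.
\]
Given the stack at $0$, the halves are independent. So Lemmas~\ref{lem:late} and~\ref{lem:full} give $\bE e^{N_k/h}=Z(l)Z(r)$ for each fixed $k$.

Fix $k$ and mark the next $h^2$ particles to be added. They follow independent walks from $\pm1$, independent of $N_k$. Let $B\sim\Bin(h^2,1/h)$ count the walks that hit $\pm h$ before $0$. In a stable configuration, at most $2h-2$ particles lie at distance less than $h$ from $0$, and any other marked particle is counted by $B$. Hence
\[
M_k:=1+\max_{k\le j\le k+h^2}N_j\le N_k+2h+B.
\]
Since $\bE e^{B/h}\le\exp\bigl(h(e^{1/h}-1)\bigr)\le e^2$, we obtain
\begin{equation}\label{eq:window}
\bE e^{M_k/h}\le e^4Z(l)Z(r).
\end{equation}

Next we bound $T$. Each time a simple random walk jumps from $0$, it has probability at least $1/m$ of leaving $V$ before it returns. The original system has $m$ particles, so $T$ is stochastically dominated by the number of trials needed for $m$ successes of probability $1/m$. Thus
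\[
\bP(T>4m^2)\le\bP\bigl(\Bin(4m^2,1/m)<m\bigr)\le2^m\Bigl(1-\frac1{2m}\Bigr)^{4m^2}\le e^{-m}.
\]
As $S_m/h\le m$, this event contributes at most $1$ to $Z(m)$. Cover $\ii{0,4m^2}$ by at most $5(m/h)^2$ windows $\ii{k,k+h^2}$. If $T$ lies in such a window, then $S_m\le M_k$. Summing \eqref{eq:window} over the windows gives
\[
Z(m)\le1+5e^4(m/h)^2Z(l)Z(r).
\]
The lemma follows because $Z\ge1$ and $1+5e^4<300$.
\end{proof}

It remains to absorb the polynomial factor, as one usually does for nearly subadditive sequences; compare \cite{Ham}.

\begin{proof}[Proof of Theorem~\ref{thm:conc} from Theorem~\ref{thm:lln}]
Let $C_0=81\cdot300$ and put $A(m)=C_0(m/h)^2Z(m)$. By Lemma~\ref{lem:submult},
\begin{equation}\label{eq:submult}
A(m)\le A(l)A(r)\qquad\text{if $m=l+r+1\ge h$ and $l,r\ge m/3$.}
\end{equation}
Given $\delta>0$, choose an integer $K\ge3$ with $8C_0K^2\le e^{\delta K}$. By Theorem~\ref{thm:lln} and bounded convergence, we can then choose $h$ so that $\bE e^{2K|S_m/m-\crit|}\le2$ for all $m\ge Kh$. We claim that
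\[
A(m)\le e^{(\crit+\delta)m/h}\qquad\text{for all }m\ge Kh.
\]
For $Kh\le m\le2Kh$, our choices give
\[
A(m)\le4C_0K^2\cdot2e^{\crit m/h}\le e^{\delta K+\crit m/h}\le e^{(\crit+\delta)m/h}.
\]
For $m>2Kh$, both $l=\lfloor(m-1)/2\rfloor$ and $r=\lceil(m-1)/2\rceil$ are at least $\max(Kh,m/3)$, so the claim follows from \eqref{eq:submult} by induction. Since $Z(m)\le A(m)$ for $m\ge Kh$, Markov's inequality yields
\[
\bP\bigl(S_m\ge(\crit+2\delta)m\bigr)\le e^{-\delta m/h}\qquad\text{for all }m\ge Kh.
\]
As $\delta$ was arbitrary, this and the lower tail in Theorem~\ref{thm:lln} prove Theorem~\ref{thm:conc}.
\end{proof}

\section{Future Directions}

Our proof, like that of \cite{HRS}, gives no rate in Theorem~\ref{thm:main}, because it has no control over how the constants in Theorem~\ref{thm:conc} depend on $\delta$. It also leaves open the convergence of joint laws at several sites.

Hoffman, Richey, and Son ask for an analogue of Theorem~\ref{thm:main} in the driven-dissipative model on $n$ sites. There, block averages are controlled down to length of order $\log n$ by \cite[Theorem 1.1]{JJM}. It would therefore suffice to show that neighboring sites in the bulk have occupation probabilities differing by $o(1/\log n)$. Lemma~\ref{lem:flat} draws its smoothing from the random position of the IDLA cluster, and we know of no substitute when the interval is fixed.

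\end{document}
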